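\documentclass[envcountsame,11pt,envcountsect]{llncs}

\usepackage{xspace}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\lhom}{\textsc{L-Hom($H$)}\xspace}
\newcommand{\dlhom}{\textsc{DL-Hom($H$)}\xspace}
\newcommand{\solve}{\textsc{Solve}}
\newcommand{\combine}{\textsc{Combine}}
\newcommand{\no}{\textsc{No}\xspace}
\newcommand{\cX}{\mathcal{X}}
\begin{document}

\title{List H-Coloring with Few Deletions\\ by Splitting the Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The problem \dlhom asks whether a graph with lists admits a list homomorphism
to $H$ once at most $k$ of its vertices are discarded. Chitnis, Egri, and Marx
proved that it is fixed-parameter tractable, parameterized by $k$ and
$h=|V(H)|$, when $H$ is bipartite and $(P_6,C_6)$-free. Their proof combines
treewidth reduction, Courcelle's Theorem, and shadow removal. We give a short
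proof that needs none of these. A greedy procedure finds four small vertex sets
such that either one of them splits a solution into smaller parts, or $H$ can be
replaced by a simpler graph. The only algorithmic result we import is the
enumeration of important separators. The algorithm is deterministic and runs in
time $2^{O(h)}(h+1)^{O(k^2)}n^{O(1)}$.
\end{abstract}

\section{Introduction}

A \emph{homomorphism} from a graph $G$ to a graph $H$ is a mapping
$V(G)\to V(H)$ that sends edges to edges. In the problem \lhom, each vertex $v$
of $G$ comes with a list $L(v)\subseteq V(H)$, and we look for a homomorphism
that takes the image of every vertex from its list. For loopless $H$, Feder,
Hell, and Huang~\cite{FHH} proved that \lhom is in P when $H$ is bipartite and
its complement is a circular arc graph, and NP-complete in all other cases.
Egri et al.~\cite{EKLT} showed that logarithmic space suffices when $H$ is
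bipartite and has no induced $P_6$ or $C_6$. They also showed that these are
exactly the graphs built from single vertices by two simple operations
(Definition~\ref{def:skew}); such graphs are called \emph{skew decomposable}.

Chitnis, Egri, and Marx~\cite{CEM} introduced the deletion version \dlhom, in
which up to $k$ vertices of $G$ may be removed. Skew decomposable targets
already capture several basic problems:
\begin{itemize}
\item a single vertex gives \textsc{Vertex Cover};
\item a single edge gives \textsc{Odd Cycle Transversal};
\item a matching with $d$ edges can express \textsc{Vertex Multiway Cut} with
  $d$ terminals.
\end{itemize}
The main theorem of~\cite{CEM} states that \dlhom is fixed-parameter tractable
(FPT) in $k$ and $|V(H)|$ for skew decomposable $H$. Most of the proof is a
reduction to instances in which each list lies in one side of one component of
$H$. After iterative compression, conflicting precolored vertices are handled
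by treewidth reduction~\cite{MOR} and Courcelle's Theorem~\cite{Courcelle}, and
the conflict-free case by shadow removal~\cite{MR}.

Kim et al.~\cite{KKPW} later used directed flow-augmentation to prove that
\textsc{Chain SAT} is FPT. This confirmed the conjecture of~\cite{CEM} that
\dlhom is FPT for every fixed loopless $H$ for which \lhom is in P. Their
result covers more targets, but it does not shorten the proof for skew
decomposable ones: the passage from \dlhom to \textsc{Chain SAT} goes through
the reduction just described.

\textbf{Our Results:} We give a short proof of the main theorem of~\cite{CEM},
with an explicit running time. Throughout, $n=|V(G)|$ and $h=|V(H)|$.

\begin{theorem}\label{thm:main}
For skew decomposable $H$, the problem \dlhom can be solved deterministically in
time $2^{O(h)}\cdot(h+1)^{O(k^2)}\cdot n^{O(1)}$, where all hidden constants are
absolute. In particular, it is FPT parameterized by $k$ and $h$.
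\end{theorem}

The proof uses no treewidth, logic, random sampling, or flow-augmentation. It is
self-contained except for the textbook enumeration of important separators
(Theorem~\ref{thm:imp}).

\textbf{Our Techniques:} We make $G$ bipartite by iterative
compression~\cite{RSV}, which is run only once, outside the recursion. Undoing
the last operation in the construction of $H$ then gives two instances $I_1$ and
$I_2$ with simpler targets, and each component left by a solution $W$ is
colorable in one of them. If the same instance works for all components, we
recurse on it. The difficulty is that different components may need different
instances.

We do not try to find out which component needs which instance. We only look
for a small set $X$ such that $W$ is not contained in one component of
$G\setminus X$. Once the colors of $X$ are guessed, each of these components can
be solved with budget $k-1$. To find $X$, suppose that some component left by
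$W$ is not colorable in $I_i$, and take a \emph{largest} connected set $C$ that
has at most $k$ neighbors and is not colorable in $I_i$. We arrange that every
such component competes with $C$. Then $W$ must meet $C$ or its neighborhood,
since otherwise one of them would be larger than $C$. So either $X=N(C)$ works,
or $W\subseteq C$. In the latter case $N(C)$ is itself a solution if $C$ is
colorable, and otherwise we repeat the search inside $C$. This argument
(Lemma~\ref{lem:split}) replaces both the conflict case and the conflict-free
case of~\cite{CEM}.

Several ingredients come from earlier work. The treatment of special sums in
Lemma~\ref{lem:step} follows~\cite{CEM}, which builds on~\cite{EKLT}, and
coloring a boundary in order to recurse with budget $k-1$ also appears
in~\cite{CEM}. The closest relative of Lemma~\ref{lem:split} that we know is a
lemma of Lokshtanov, Ramanujan, and Saurabh~\cite{LRS}. Given two vertices that
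have to be separated, it finds a small set that solves the instance, splits it,
shrinks it, or lowers its optimum. Our lemma needs no such pair of vertices.
Jansen, de Kroon, and W{\l}odarczyk use important separators to locate
obstructions with small neighborhoods~\cite{JKW21}, and maximal connected sets
with small neighborhoods to solve deletion problems in which each component may
choose its own class~\cite{JKW23}. Such ``scattered'' problems were studied
earlier in~\cite{GRS,JKMR}. The general theorem of Jacob et al.~\cite{JKMR}
rests on a non-uniform logical meta-theorem, and the algorithm of~\cite{JKW23}
requires finitely many forbidden induced subgraphs. Neither is used here.

\section{Preliminaries}

Graphs are finite and undirected, and have no loops. For $A\subseteq V(G)$, we
write $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$, and
$N[A]=A\cup N(A)$. We call $A$ \emph{connected} if it is nonempty and $G[A]$ is
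connected. Components are identified with their vertex sets, and the components
of $A$ are those of $G[A]$.

An \emph{instance} is a triple $I=(G,L,H)$ with $L:V(G)\to 2^{V(H)}$. A
\emph{coloring} of $A\subseteq V(G)$ is a homomorphism $\phi:G[A]\to H$ with
$\phi(v)\in L(v)$ for all $v\in A$. If one exists, then $A$ is
\emph{$I$-colorable}. Subsets of $I$-colorable sets are $I$-colorable, and a set
is $I$-colorable if all of its components are. A \emph{solution} of $I$ is a set
$W\subseteq V(G)$, of any size, such that $V(G)\setminus W$ is $I$-colorable.

\begin{center}
\noindent\framebox{\begin{minipage}{4.6in}
\textbf{\dlhom}\\
\emph{Input}: An instance $I=(G,L,H)$ and an integer $k\ge 0$.\\
\emph{Parameters}: $k$, $h$\\
\emph{Question}: Does $I$ have a solution with at most $k$ vertices?
\end{minipage}}
\end{center}

\begin{definition}\label{def:skew}
\textup{(\textbf{skew decomposable}~\cite{CEM,EKLT})}
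Let $H_1$ and $H_2$ be bipartite graphs with sides $T_1,B_1$ and $T_2,B_2$, where
$T_1,B_2\neq\emptyset$. Their \emph{special sum} $H_1\oslash H_2$ is the disjoint
union $H_1\uplus H_2$ together with all edges between $T_1$ and $B_2$. A graph is
\emph{skew decomposable} if it can be built from single vertices using $\uplus$
and $\oslash$.
\end{definition}

Such a graph is bipartite, as $H_1\oslash H_2$ has sides $T_1\cup T_2$ and
$B_1\cup B_2$. We assume that every target $H$ comes with an expression that
builds it. One can be found in time $2^{O(h)}$ by dynamic programming over the
subsets of $V(H)$, trying all partitions of each subset into $T_1,B_1,T_2,B_2$.
The \emph{rank} of $H$ is the number of operations in this expression, with each
$\oslash$ counted twice. The rank is less than $2h$, and it is $0$ exactly when
$H$ is a single vertex.

Let $S\subseteq V(G)$ and $t\in V(G)\setminus S$. A \emph{$t$--$S$ separator} is a
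set $Z$, disjoint from $S\cup\{t\}$, such that the component $R(Z)$ of
$G\setminus Z$ containing $t$ is disjoint from $S$. It is \emph{important} if it
is inclusion-wise minimal and no $t$--$S$ separator $Z'$ has $|Z'|\le|Z|$ and
$R(Z')\supsetneq R(Z)$.

\begin{theorem}[\cite{CLL,Marx}; see also \cite{MR}]\label{thm:imp}
There are at most $4^k$ important $t$--$S$ separators of size at most $k$, and
they can be listed in time $4^kn^{O(1)}$.
\end{theorem}

We use this theorem in the following form (cf.~\cite{JKW23}). A set $C$ is
\emph{$k$-secluded in $U$} if it is connected, $N[C]\subseteq U$, and
$|N(C)|\le k$.

\begin{corollary}\label{cor:secluded}
Given $U\subsetneq V(G)$, we can list in time $4^kn^{O(1)}$ a family of sets that
are $k$-secluded in $U$, and that includes all inclusion-wise maximal such sets.
\end{corollary}
\begin{proof}
Let $S=V(G)\setminus U$. If $t\in U$ and $Z$ is any $t$--$S$ separator of size at
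most $k$, then $R(Z)$ is $k$-secluded in $U$. List $R(Z)$ for all $t\in U$ and all
important $t$--$S$ separators $Z$ of size at most $k$. If $C$ is maximal and
$t\in C$, then $N(C)$ is a $t$--$S$ separator with $R(N(C))=C$. By maximality, no
separator $Z$ of size at most $k$ has $R(Z)\supsetneq C$. In particular, no proper
subset of $N(C)$ is a separator. So $N(C)$ is important and $C$ is listed.
\qed\end{proof}

\section{The Algorithm}

Section~\ref{sec:guess} reduces Theorem~\ref{thm:main} to the following problem.
Sections~\ref{sec:step} and~\ref{sec:split} provide the two ways of making
progress on it, and Section~\ref{sec:solve} puts them together.

\begin{center}
\noindent\framebox{\begin{minipage}{4.6in}
\textbf{\solve$(I,k)$}\\
\emph{Input}: An instance $I=(G,L,H)$, where $G$ is connected and bipartite and
$H$ is skew decomposable, and an integer $k\ge0$.\\
\emph{Output}: A minimum-size solution of $I$ if it has at most $k$ vertices, and
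\no otherwise.
\end{minipage}}
\end{center}

\subsection{Guessing colors and reducing to bipartite graphs}\label{sec:guess}

Let $I=(G,L,H)$ be an instance, let $G\setminus X$ be bipartite, and let $j\ge0$.
The procedure $\combine(I,X,j)$ tries every subset $X_0\subseteq X$ and every
coloring $\gamma$ of $X\setminus X_0$. There are at most $(h+1)^{|X|}$ choices.
For $v\notin X$, let $L_\gamma(v)$ consist of the colors in $L(v)$ that are
adjacent to $\gamma(x)$ for every neighbor $x\in X\setminus X_0$ of $v$. For each
component $D$ of $G\setminus X$, the procedure calls
$\solve((G[D],L_\gamma,H),j)$. If every call returns a set $W_D$, it records
$X_0\cup\bigcup_D W_D$. In the end it returns a smallest recorded set, or \no if
there is none.

\begin{lemma}\label{lem:combine}
\textup{(\textbf{guessing colors})}
Suppose that the calls to \solve{} are answered correctly. Then any set returned
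by $\combine(I,X,j)$ is a solution of $I$. If $I$ has a solution $W$ with at most
$j$ vertices in each component of $G\setminus X$, then a set of size at most $|W|$
is returned.
\end{lemma}
\begin{proof}
The colorings of the sets $D\setminus W_D$ from the lists $L_\gamma$, together with
$\gamma$, color every vertex outside the recorded set. For the second claim, take
a coloring of $V(G)\setminus W$, let $X_0=X\cap W$, and let $\gamma$ be its
restriction to $X\setminus X_0$. Then $W\cap D$ is a solution of
$(G[D],L_\gamma,H)$ of size at most $j$, so $|W_D|\le|W\cap D|$ for every $D$.
\qed\end{proof}

\begin{lemma}\label{lem:compress}
\textup{(\textbf{iterative compression})}
For skew decomposable $H$, we can solve \dlhom by at most $n$ calls of the form
$\combine(I',X,k)$, where $I'$ is the restriction of $I$ to an induced subgraph
and $|X|\le k+1$.
\end{lemma}
\begin{proof}
Start with the empty graph and add the vertices of $G$ one at a time, keeping a
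solution $W$ of size at most $k$. Let $I'$ be the instance after adding $v$, and
let $X=W\cup\{v\}$. Removing $X$ leaves a graph with a homomorphism to $H$, hence a
bipartite graph. By Lemma~\ref{lem:combine}, $\combine(I',X,k)$ finds a solution
of $I'$ of size at most $k$ if there is one. If there is none, then $I$ has none
either.
\qed\end{proof}

\subsection{Undoing one operation of the target}\label{sec:step}

\begin{lemma}\label{lem:step}
\textup{(\textbf{two simpler instances})}
Let $I=(G,L,H)$, where $G$ is bipartite and $H$ has positive rank. In polynomial
time we can construct instances $I_1$ and $I_2$, whose graphs are spanning
subgraphs of $G$ and whose targets have smaller rank and at most $h$ vertices,
such that
\begin{enumerate}
\item[(a)] every set that is $I_1$-colorable or $I_2$-colorable is $I$-colorable;
\item[(b)] every $I$-colorable set that is connected in $G$ is $I_1$-colorable or
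  $I_2$-colorable.
\end{enumerate}
\end{lemma}
\begin{proof}
If $H=H_1\uplus H_2$, let $I_i$ have graph $G$, target $H_i$, and lists
$L(v)\cap V(H_i)$. Both properties are immediate.

Suppose that $H=H_1\oslash H_2$, and fix a bipartition $(P,Q)$ of $G$. Call a
coloring \emph{straight} if it maps vertices of $P$ into $T_1\cup T_2$ and vertices
of $Q$ into $B_1\cup B_2$. We construct $I_1$ so that a set is $I_1$-colorable if
and only if it has a straight coloring, and we construct $I_2$ in the same way with
$P$ and $Q$ exchanged. This gives (a). It also gives (b), since any coloring of a
connected set is straight for $(P,Q)$ or for $(Q,P)$.

For $u\in P$, let $L_1(u)=L(u)\cap T_1$ if this is nonempty, and
$L_1(u)=L(u)\cap T_2$ otherwise. For $v\in Q$, let $L_1(v)=L(v)\cap B_2$ if this is
nonempty, and $L_1(v)=L(v)\cap B_1$ otherwise. In $H$, every vertex of $T_1$ is
adjacent to all neighbors of $T_2$, and every vertex of $B_2$ is adjacent to all
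neighbors of $B_1$. So any straight coloring can be changed, one vertex at a time,
into one that respects $L_1$.

Obtain $G_1$ from $G$ by deleting each edge $\{u,v\}$ with $u\in P$, $v\in Q$,
$L_1(u)\subseteq T_1$, and $L_1(v)\subseteq B_2$. A mapping that respects $L_1$
sends each deleted edge to an edge of $H$, and sends no other edge to a pair in
$T_1\times B_2$. Hence, for any $A\subseteq V(G)$, it is a homomorphism
$G[A]\to H$ if and only if it is a homomorphism $G_1[A]\to H_1\uplus H_2$. We take
$I_1=(G_1,L_1,H_1\uplus H_2)$.
\qed\end{proof}

The graph of $I_i$ is a subgraph of $G$, so we also have the following property.
\begin{enumerate}
\item[(c)] \emph{A set is $I_i$-colorable if each of its components in $G$ is
  $I_i$-colorable.}
\end{enumerate}

\begin{corollary}\label{cor:test}
If $G$ is bipartite and $H$ is skew decomposable, then we can test whether a set is
$I$-colorable in time $2^{O(h)}n^{O(1)}$.
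\end{corollary}
\begin{proof}
For rank $0$, check that the set is independent and that its lists are nonempty.
Otherwise, check recursively that each of its components is $I_1$-colorable or
$I_2$-colorable. The recursion has depth less than $2h$, and each vertex is passed
on to two calls.
\qed\end{proof}

\subsection{Finding a set that splits a solution}\label{sec:split}

We say that $X$ \emph{splits} a nonempty set $W$ if no component of $G\setminus X$
contains all of $W$. In particular, $X$ splits every set that it meets. For any
$A\subseteq V(G)$, each component of $G\setminus N(A)$ is either contained in $A$ or
disjoint from $N[A]$. Therefore,
\begin{equation}\label{eq:split}
\text{if $W$ meets $N[A]$ and $W\not\subseteq A$, then $N(A)$ splits $W$.}
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:split}
\textup{(\textbf{splitting})}
Let $I$, $I_1$, and $I_2$ be as in Lemma~\ref{lem:step}, and let $k\ge1$. Suppose
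that $G$ is connected, $n\ge2$, and $V(G)$ is not $I$-colorable. In time
$4^k2^{O(h)}n^{O(1)}$ we can compute a family $\cX$ of at most four vertex sets,
each of size at most $k$, with the following property. If $I$ has a solution of
size at most $k$, then it has one of size at most $k$ that is split by a member of
$\cX$, or is a solution of $I_1$ or $I_2$.
\end{lemma}
\begin{proof}
All neighborhoods and components are taken in $G$. Fix a vertex $s$. We run the
procedure below once for $i=1$ and once for $i=2$. A \emph{piece} of $U$ is a set
that is $k$-secluded in $U$ and is not $I_i$-colorable.

\begin{center}
\noindent\framebox{\begin{minipage}{4.9in}
Set $U:=V(G)\setminus\{s\}$ and repeat the following.
\begin{enumerate}
\item If $U$ has no piece, add $N(U)$ to $\cX$ and stop.
\item Let $C$ be a piece of $U$ with the largest number of vertices.
\item If $C$ is $I$-colorable, add $N(U)$ and $N(C)$ to $\cX$ and stop.
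\item Otherwise set $U:=C$.
\end{enumerate}
\end{minipage}}
\end{center}

\textbf{The invariant.} At all times, $|N(U)|\le k$, every solution of $I$ meets
$N[U]$, and $V(G)\setminus U$ is connected and contains $s$.

This holds at the start, because $N(U)=\{s\}$, $N[U]=V(G)$, and solutions are
nonempty. Suppose that $U$ is replaced by $C$. Then $|N(C)|\le k$ and $s\notin C$,
and every solution meets $C$ because $C$ is not $I$-colorable. The connected set
$V(G)\setminus U$ lies in one component of $G\setminus C$. If there were another
component $D$, then $D\subseteq U$ and $\emptyset\ne N(D)\subseteq C$. So $C\cup D$
would be connected with $N(C\cup D)\subseteq N(C)$, and would be a piece of $U$
larger than $C$. Thus $V(G)\setminus C$ is connected.

\textbf{Correctness.} Let $W$ be a solution of $I$ with $|W|\le k$. If $s\notin W$,
use (b) to choose $i$ such that the component of $G\setminus W$ containing $s$ is
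$I_i$-colorable. If $s\in W$, choose $i$ arbitrarily. Consider the final set $U$ in
the run for this $i$.

If $W\not\subseteq U$, then $N(U)$ splits $W$ by the invariant
and~\eqref{eq:split}. So assume that $W\subseteq U$. Then the connected set
$V(G)\setminus U$ lies in the component of $G\setminus W$ containing $s$, which is
$I_i$-colorable. Every other component $D$ of $G\setminus W$ satisfies
$D\subseteq U$ and $N(D)\subseteq W\subseteq U$, so it is $k$-secluded in $U$. Hence
\begin{equation}\tag{$\ast$}
\text{every component of $G\setminus W$ that is not $I_i$-colorable is a piece of $U$.}
\end{equation}

If the run stopped in Step~1, then $W$ is a solution of $I_i$ by $(\ast)$ and (c).

Otherwise it stopped in Step~3, with a largest piece $C$ that is $I$-colorable. We
claim that $W$ meets $N[C]$. If not, the connected set $N[C]$ lies in a component of
$G\setminus W$. This component contains $C$, so it is not $I_i$-colorable, and by
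$(\ast)$ it is a piece of $U$. It is larger than $C$, because $N(C)\ne\emptyset$ in
the connected graph $G$. This contradiction proves the claim.

If $W\not\subseteq C$, then $N(C)$ splits $W$ by~\eqref{eq:split}. If
$W\subseteq C$, then each component of $G\setminus N(C)$ is either $C$ or disjoint
from $W$, and in both cases it is $I$-colorable. So $N(C)$ is a solution of size at
most $k$, and it is split by $N(C)\in\cX$.

\textbf{Running time.} Since $\emptyset\neq N(C)\subseteq U\setminus C$, the set $U$
shrinks in each round, so there are at most $n$ rounds. A superset of a set that is
not $I_i$-colorable is not $I_i$-colorable either. Hence a largest piece is maximal
among the sets that are $k$-secluded in $U$. We can therefore carry out a round by
applying Corollary~\ref{cor:test} to the sets listed by
Corollary~\ref{cor:secluded}.
\qed\end{proof}

\subsection{Solving the problem on bipartite graphs}\label{sec:solve}

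We implement $\solve(I,k)$ as follows.
\begin{enumerate}
\item If $V(G)$ is $I$-colorable, return $\emptyset$. Otherwise, if $k=0$, return
  \no. Otherwise, if $G$ has only one vertex, return $V(G)$.
\item Call $\solve(I,k-1)$.
\item If $H$ is a single vertex, pick an edge $\{u,v\}$ of $G$ and let
  $\cX=\{\{u\},\{v\}\}$. Otherwise compute $\cX$ by Lemma~\ref{lem:split}. Call
  $\combine(I,X,k-1)$ for every $X\in\cX$.
\item If $H$ is not a single vertex, call $\combine(I_1,\emptyset,k)$ and
  $\combine(I_2,\emptyset,k)$.
\item Return a smallest set obtained in Steps 2--4 if it has at most $k$ vertices.
  If there is no such set, return \no.
\end{enumerate}

\begin{lemma}\label{lem:solve}
This implementation of $\solve(I,k)$ is correct and runs in time
$2^{O(h)}(h+1)^{O(k^2)}n^{O(1)}$.
\end{lemma}
\begin{proof}
Let $r$ be the rank of $H$. Every recursive call to \solve{} has a smaller value of
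$k+r$, so we use induction on this sum. Step~1 is clearly correct. Every set obtained
in Steps 2--4 is a solution of $I$, by induction, Lemma~\ref{lem:combine}, and (a).
So the answer is correct if the minimum size of a solution exceeds $k$. If the
minimum is less than $k$, then Step~2 finds a minimum solution.

Suppose that the minimum is exactly $k$. Then some solution $W$ of size $k$ is split
by a set $X\in\cX$, or is a solution of some $I_i$. For $r>0$ this is
Lemma~\ref{lem:split}, and for $r=0$ it holds because every solution contains $u$ or
$v$. If $X$ splits $W$, then each component of $G\setminus X$ contains at most $k-1$
vertices of $W$, so Step~3 finds a solution of size $k$ by Lemma~\ref{lem:combine}.
If $W$ is a solution of $I_i$, then Step~4 finds one by the same lemma.

\textbf{Running time.} Let $a=4(h+1)^k+1$, for the initial values of $h$ and $k$.
Fix a vertex $x$, and count the calls to \solve{} whose graph contains $x$. Each such
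call passes $x$ to at most $a$ calls with smaller budget (Steps 2 and 3), and to at
most two calls with smaller rank (Step~4). So the count $M(j,\rho)$, starting from
budget at most $j$ and rank at most $\rho$, satisfies $M(0,\rho)=1$ and
\[
M(j,\rho)\le 1+a\,M(j-1,\rho)+2\,M(j,\rho-1)\qquad(j\ge1),
\]
where the last term is absent for $\rho=0$. Induction gives
$M(j,\rho)\le(4a)^j4^\rho$. Every call has a nonempty graph, so there are at most
$n(4a)^k4^{2h}$ calls in total. Apart from its recursive calls, each takes time
$2^{O(h)}(4^k+a)n^{O(1)}$. The bound follows.
\qed\end{proof}

Lemma~\ref{lem:compress} makes at most $n^2(h+1)^{k+1}$ calls to \solve{} with budget
$k$. Together with Lemma~\ref{lem:solve}, this proves Theorem~\ref{thm:main}.

\section{Concluding Remarks}

The proof of Lemma~\ref{lem:split} uses only properties (a)--(c) and the ability to
test colorability, and it works for any number $p$ of instances $I_i$, producing $2p$
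sets. For an arbitrary bipartite $H$, we may take the at most $2h$ instances obtained
by choosing a component of $H$ and matching its sides with those of $G$. So whenever
\lhom is in P, the same recursion reduces \dlhom to instances whose lists have a fixed
side and a fixed component, with Step~4 calling an algorithm for such instances. This
is the reduction that precedes the encoding into \textsc{Chain SAT} in~\cite{CEM}. We
close with two questions.
\begin{enumerate}
\item For a fixed skew decomposable $H$, can \dlhom be solved in time
  $2^{O(k)}n^{O(1)}$? The term $k^2$ in our bound comes from guessing up to $k$ colors
  each time the budget drops by one.
\item For the remaining targets covered by Kim et al.~\cite{KKPW}, our argument does
  not solve the fixed side problem. Is there a similarly short algorithm for it that
  avoids flow-augmentation?
\end{enumerate}

\end{document}
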